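\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\swapnumbers
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\emb}{\hookrightarrow}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Proper curves in Stein surfaces]
{Properly embedded curves in the complement of pluripolar sets in Stein surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Stein surface contains a properly embedded holomorphic disk which avoids a given closed pluripolar set and passes through a given discrete set in its complement. The same holds, with no change of complex structure, for every bordered Riemann surface whose closure embeds in $\C^2$. The embeddings can be chosen complete.
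\end{abstract}
\maketitle

\section{Introduction}

In \cite{BKW} Borell, Kutzschebauch and Wold embedded the disk properly in $\C^2$ so that it misses a given analytic curve, answering a question from \cite{FG}. They expected that the disk could also be made to contain a given discrete set. Drinovec Drnov\v sek \cite{D} had found proper disks avoiding closed \emph{complete} pluripolar sets in all Stein manifolds of dimension at least two, but in dimension two these disks are only immersed. For embedded disks avoiding such sets, the known case is that of $\C^2$ (see the account in \cite{DF}).

Forstneri\v c and Wold \cite{FW} proved that a bordered Riemann surface embeds properly in $\C^2$ if its closure embeds there. Pseudoconvex Runge domains in $\C^2$ contain properly embedded disks through discrete sets \cite{FGS}, and complete properly embedded curves of any topology \cite{AG,AF}, but with no control of the complex structure. These constructions use automorphisms of $\C^2$, and so they need a special target. We show that the target can be any Stein surface, that the avoided set can be any closed pluripolar set, and that the complex structure can be kept.

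A Stein surface is a connected Stein manifold of dimension two. A bordered Riemann surface $M$ is the interior of a compact connected Riemann surface $\Mb$ with nonempty smooth boundary $bM$. Maps of $\Mb$ are understood to be of class $\mathcal C^1$ and holomorphic in $M$.

\begin{theorem}\label{main}
Let $S$ be a Stein surface, let $X\subset S$ be a closed pluripolar set, and let $E$ be a closed discrete subset of $S$ disjoint from $X$. Let $M$ be a bordered Riemann surface. Every embedding $f:\Mb\emb S\setminus X$ can be approximated, uniformly on compact subsets of $M$, by proper holomorphic embeddings $\phi:M\emb S$ such that
\begin{itemize}
\item[(i)] $\phi(M)\cap X=\emptyset$,
\item[(ii)] $E\subset\phi(M)$,
\item[(iii)] $\phi$ agrees with $f$ to a given order on a given finite set,
\item[(iv)] $\phi$ is complete in a given Riemannian metric on $S$.
\end{itemize}
\end{theorem}

If $\Mb$ embeds in $\C^2$, it embeds in a small coordinate ball in $S\setminus X$. A compact Riemann surface of genus at most one, minus a point, is a smooth affine plane curve. So we obtain:

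\begin{corollary}\label{cor}
If $\Mb$ embeds in $\C^2$, then for all $S$, $X$ and $E$ as above there is a proper holomorphic embedding $M\emb S$ satisfying {\rm (i), (ii)} and {\rm (iv)}. This applies to the disk and to every bordered Riemann surface of genus zero or one.
\end{corollary}

As far as we know, even the existence of a properly embedded disk in every Stein surface is new. For $S=\C^2$ the corollary confirms the expectation in \cite{BKW}. For the ball it answers \cite[Problem 1.5]{AG}, which asks whether such an $M$ has a complete bounded embedding in $\C^2$. Section 3 treats arbitrary topological types, and arbitrary bordered surfaces with finitely many double points allowed. We do not decide whether every $\Mb$ embeds in $\C^2$.

The following sets show the role of the hypotheses.

\begin{example}\label{ex}
For $B\subset\C$ put $X_B=(B\times\C)\cup(\C\times B)$.

(a) Let $B$ be closed. If $B$ is polar, then $X_B$ is pluripolar. If it is not, the components of a disk avoiding $X_B$ have bounded characteristic, hence finite radial limits almost everywhere, and the disk is not proper (compare \cite{FG}). So for these sets pluripolarity is necessary and sufficient.

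(b) If $B$ is countable and dense, then $X_B$ is pluripolar and meets every nonconstant disk. So $X$ has to be closed.

(c) No proper map from a Riemann surface with a puncture avoids $X_{\mathbb N}$. By Picard's theorem both components would be meromorphic at the puncture. One would have a pole, and would take all large integer values.

(d) Let $X$ consist of the points of $\C^2=\mathbb R^4$ with at least two integer coordinates. This is a locally finite union of real planes, and it meets every proper disk. Indeed, some real coordinate is unbounded on the disk, so it takes an integer value. This level set of a harmonic function has a noncompact component, on which a second coordinate is unbounded. So real dimension two is not enough.
\end{example}

The idea of the proof is to map a large part of $S$ onto a ball in $\C^2$ by a finite map. In the ball we push the boundary of the curve outwards while avoiding both the image of $X$ and the \emph{critical values} of the map. The new curve then lifts to $S$. In this way the avoidance problem of \cite{BKW} is also what frees us from the target $\C^2$.

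\section{Construction}

We write $\B_r$ for the open ball of radius $r$ about the origin. We regard $S$ as a closed submanifold of some $\C^N$, and fix a holomorphic retraction $\varrho$ of a neighborhood onto $S$. We may take $M$ to be a domain with real analytic boundary in a compact Riemann surface $\Sigma$. Fix a neighborhood $R$ of $\Mb$ such that $R\setminus\Mb$ consists of one annulus along each boundary curve. A domain $D\Subset R$ is \emph{Runge} if $R\setminus D$ has no compact component. A \emph{boundary disk} is a coordinate disk $V\Subset R$ in which $M$ is the upper half disk.

We use Mergelyan's theorem in the following form (see \cite{F}). A map to $S$ from $\Mb$, possibly with finitely many smooth arcs attached, can be approximated in $\mathcal C^1$ by maps holomorphic near this set, with interpolation of finitely many jets in $M$ and of finitely many values on the arcs.

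\begin{definition}
For a closed set $C\subset S$ and a map $f:\Mb\to S$, let $Z(f,C)$ be the set of $x\in\Mb$ such that $f(x)\in C$, or $df_x=0$, or $f(x)=f(y)$ for some $y\ne x$. We call $f$ \emph{$C$-clean} if $Z(f,C)\subset M$.

A $C$-clean map $f$ is \emph{$C$-approximable} by maps with a given property if, for every finite set $A\subset M$ and every $k\in\mathbb N$, there are maps $g_n:\Mb\to S$ with that property such that
\begin{itemize}
\item[(1)] $g_n\to f$ locally uniformly in $M$,
\item[(2)] $g_n$ agrees with $f$ to order $k$ on $A$,
\item[(3)] all the sets $Z(g_n,C)$ lie in one compact subset of $M$.
\end{itemize}
\end{definition}

The set $Z(f,C)$ is compact, and it is upper semicontinuous in $f$ for the $\mathcal C^1$ topology. Apply this on a smoothly bounded domain $M_1\Subset M$ containing the compact set in (3). We get, for every closed set $C'\subset C$:
\begin{equation}\label{usc}
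\text{each neighborhood of $Z(f,C')$ contains $Z(g_n,C')$ for large $n$.}
\end{equation}
In particular, if $f$ is an embedding that misses $C'$, then so is $g_n$ for large $n$. It also follows that $C$-approximations can be iterated. So in the proofs below we may replace $f$ by a $\mathcal C^1$-close map with the same $k$-jets on $A$.

We need a family of such perturbations. Choose functions $\chi_1,\dots,\chi_m$, holomorphic near $\Mb$ and with zero $k$-jets on $A$, such that for $x\in bM$ and $y\in\Mb\setminus\{x\}$ some linear combination vanishes at $y$ but not at $x$. For small $t_i\in\C^N$ put
\begin{equation}\label{spray}
f_t=\varrho\Big(f+\sum_i\chi_it_i\Big).
\end{equation}
For $x\in bM$ the map $t\mapsto f_t(x)$ is a submersion. Hence, if $P\subset S$ has zero three-dimensional Hausdorff measure, then $f_t(bM)\cap P=\emptyset$ for almost every $t$. This applies to pluripolar sets, which have Hausdorff dimension at most two.

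\begin{lemma}\label{hull}
Let $K\subset\C^2$ be compact and polynomially convex, let $u$ be plurisubharmonic on $\C^2$, and let $L\subset\{u=-\infty\}$ be compact. Then the polynomial hull of $K\cup L$ is contained in $K\cup\{u=-\infty\}$.
\end{lemma}

\begin{proof}
Let $x\notin K$ and $u(x)>-\infty$. Take a polynomial $h$ with $|h(x)|>\max_K|h|$. For small $\epsilon>0$ the function $\log|h|+\epsilon u$ is larger at $x$ than on $K\cup L$. The polynomial hull equals the plurisubharmonic hull, so it does not contain $x$.
\end{proof}

We quote a special case of a lemma of Wold \cite[Lemma 1]{W}, \cite[Lemma 2.2]{KLW}. The coordinates on $\C^2$ are $(z,w)$.

\begin{lemma}[Wold]\label{wold}
Let $\Gamma\subset\C^2$ be a finite union of disjoint, properly embedded, smooth copies of $\mathbb R$ on which $z$ is bounded. Suppose that outside a large disk $w(\Gamma)$ consists of finitely many disjoint arcs, each crossing every large circle about $0$ exactly once. Let $K$ be a compact polynomially convex set disjoint from $\Gamma$, and let $s>0$. Then there are automorphisms $\Phi$ of $\C^2$, arbitrarily close to the identity on $K$, with $\Phi(\Gamma)\cap\overline\B_s=\emptyset$.
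\end{lemma}

We shall have to cut our curves, which changes their complex structure. The next lemma repairs this by moving the boundary along one short arc only. Other ways of recovering the complex structure appear in \cite{GS} and \cite[Theorem 2.3]{FW}. The middle part of the proof is a symmetric version of the stability of complex structures on open surfaces (compare \cite{H}).

\begin{lemma}\label{conformal}
Let $V$ be a boundary disk. Let $D_n\Subset R$ be smoothly bounded Runge domains such that $M\subset D_n$, $D_n\cap V=M\cap V$, and $\operatorname{dist}(x,bD_n)\to0$ for every $x\in bM$. Let $A\subset M$ be finite and $k\in\mathbb N$. For large $n$ there are embeddings $\sigma_n:\Mb\emb R$ which agree with the identity to order $k$ on $A$, converge to it locally uniformly in $M$, and satisfy
$$
D_n\setminus V\subset\sigma_n(M)\subset D_n\cup V,\qquad \sigma_n(bM)\subset bD_n\cup V.
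$$
\end{lemma}

\begin{proof}
Shrinking $V$ strengthens the conclusion. So we may assume that $\overline V\cap A=\emptyset$ and that the hypotheses hold in a slightly larger disk. Push a compact arc of $bM\cap V$ slightly outwards. This gives a smoothly bounded domain $M^+$ with $M\subset M^+\subset M\cup V$, and a point $q\in bM^+\setminus\Mb$. Put $D_n^+=D_n\cup M^+$.

Choose a smoothly bounded domain $G\Subset M\setminus\overline V$ containing $A$, such that $M\setminus\overline G$ consists of one annulus along each boundary curve. Let $U$ be a component of $M^+\setminus\overline G$, and let $U_n$ be the component of $D_n^+\setminus\overline G$ containing it. Since $D_n$ is Runge, $U_n$ is an annulus. Map $U$ and $U_n$ conformally onto round annuli by $\theta$ and $\theta_n$, taking the outer boundaries to the unit circle and a fixed point of $U$ to the positive axis. By Beurling's estimate and the hypothesis on distances, the harmonic measure of the inner boundary of $U_n$ tends to zero on the outer boundary of $U$. Hence $\theta_n\to\theta$ locally uniformly in $U$. By Schwarz reflection, $\theta_n\circ\theta^{-1}$ also converges to the identity across $\theta(bU\cap V)$.

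Cutting off $\theta_n^{-1}\circ\theta$ inside each $U$, we obtain diffeomorphisms $\kappa_n:\overline{M^+}\to\overline{D_n^+}$. They are the identity near $\overline G$ and are conformal on a fixed collar of $bM^+$. They converge to the identity smoothly on compact subsets of $M^+$, and uniformly on compact subsets of $\overline{M^+}\cap V$.

Let $(Y,J)$ be the Schottky double of $M^+$, with antiholomorphic involution $\tau$. Extend $\kappa_n$ symmetrically to the doubles, and let $J_n$ be the complex structure on $Y$ pulled back from the double of $D_n^+$. Then $J_n\to J$ smoothly, $\tau$ is antiholomorphic for $J_n$, and $J_n=J$ near $\{q\}\cup A\cup\tau A$.

For large $d$, the $J$-meromorphic functions whose only pole is at $q$, of order at most $d$, give a proper embedding $\xi:Y\setminus\{q\}\emb\C^m$. We choose it with $\xi\circ\tau=\bar\xi$. For large $d$ the line bundle of the divisor $dq-(k+1)(A+\tau A)$ has $H^1=0$, so its $\bar\partial_J$-operator is surjective between H\"older spaces. The operators $\bar\partial_{J_n}$ on this bundle converge to it in norm, so they have uniformly bounded right inverses. Since $\bar\partial_{J_n}\xi\to0$, we can correct $\xi$ to $J_n$-holomorphic maps $\xi_n$ on $Y\setminus\{q\}$. These converge to $\xi$ in $\mathcal C^1$ on compact sets and agree with $\xi$ to order $k$ on $A\cup\tau A$. After averaging we also have $\xi_n\circ\tau=\bar\xi_n$.

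The differentials of the components $\xi^i$ have no common zero. So there are $J$-holomorphic vector fields $v_i$ on $Y\setminus\{q\}$ with $\sum_i v_i(\xi^i)=1$, and by averaging we make them symmetric under $\tau$. By the implicit function theorem, the equation
$$
\sum_i\big(\zeta^i-\xi^i(y)\big)\,v_i(y)=0
$$
defines a holomorphic map $y=\pi(\zeta)$ near the image of $\xi$, with $\pi\circ\xi=\mathrm{id}$ and $\pi(\bar\zeta)=\tau\pi(\zeta)$.

Remove from $Y$ a small symmetric disk about $q$ whose closure is disjoint from $\Mb$. On the rest, $s_n=\pi\circ\xi_n$ is, for large $n$, an embedding that is holomorphic from $J_n$ to $J$, commutes with $\tau$, and tends to the identity in $\mathcal C^1$. Thus $s_n^{-1}$ is defined near $\Mb$. By symmetry it maps $M$ into $M^+$ and $bM\cap bM^+$ into $bM^+$.

Put $\sigma_n=\kappa_n\circ s_n^{-1}|_{\Mb}$. This map is holomorphic in $M$, has the required jets, and converges to the identity in $M$. It takes $M$ into $D_n^+\subset D_n\cup V$, and $bM\cap bM^+$ into $bD_n^+\subset bD_n\cup V$. The rest of $bM$ lies in a compact subset of $V$, so it is mapped into $V$ for large $n$. Finally, the connected set $D_n\setminus V$ meets $\sigma_n(M)$ but not its boundary, so it lies in $\sigma_n(M)$.
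\end{proof}

The $\sigma_n$ are injective and converge to the identity. So for each compact set $H\subset M$, the sets $\sigma_n^{-1}(H)$ with $n$ large lie in one compact subset of $M$. This is how condition (3) is obtained in the next two lemmas.

\begin{lemma}\label{hit}
Let $f:\Mb\to S$ be $C$-clean, and let $a$ lie in a component of $S\setminus C$ that meets $f(bM)$. Then $f$ is $C$-approximable by maps $g$ with $a\in g(M)$.
\end{lemma}

\begin{proof}
We may assume that $f$ is holomorphic near $\Mb$ and, by \eqref{spray}, that $a\notin f(bM)$. If $a\in f(M)$ we are done. Otherwise take a slightly larger bordered surface $M'\Supset M$ with $Z(f|_{\overline{M'}},C)\subset M$ and $a\notin f(\overline{M'})$.

Let $\lambda\subset R$ be a smooth arc which starts transversally at a boundary curve mapped into the given component, crosses $\overline{M'}\setminus M$, and ends at a point $b\notin\overline{M'}$. The set $f(\overline{M'})$ has real codimension two. So we can extend $f$ smoothly over $\lambda$, with $f(b)=a$, in such a way that $\lambda\setminus\overline{M'}$ is embedded in $S\setminus(C\cup f(\overline{M'}))$. By Mergelyan's theorem we may assume that $f$ is holomorphic on a neighborhood $W$ of $\overline{M'}\cup\lambda$, that $f(b)=a$, and that $Z(f|_W,C)$ is a compact subset of $M$.

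Let $V\Subset M'$ be a boundary disk away from $\lambda$. Let $D_n$ be $M$ together with a strip around $\lambda$ whose width tends to zero. With $\sigma_n$ from Lemma \ref{conformal}, the maps $g_n=f\circ\sigma_n$ have the required properties, since $b\in D_n\setminus V\subset\sigma_n(M)$.
\end{proof}

We now push the boundary outwards inside a ball. Step 2 of the proof adapts the method of exposed points \cite{W,FW} and \cite[Lemma 1.1]{AF} to curves with interior singularities. That method sends the curve far outside the ball, and Step 3 brings it back.

\begin{lemma}\label{ball}
Let $Q\subset\C^2$ be compact and polynomially convex, let $0<r<s$, and let $\psi:\Mb\to\B_s$ be $Q$-clean. Then $\psi$ is $Q$-approximable by maps $\Mb\to\B_s$ that send $bM$ into $\B_s\setminus\overline\B_r$.
\end{lemma}

\begin{proof}
Fix $A$ and $k$.

\emph{Step 1.} The set $\C^2\setminus Q$ is connected, so it contains a path from $\psi(bM)$ to infinity. By Lemma \ref{hit}, applied in $\B_s$, we may therefore assume that $\max_{\Mb}|\psi|>r$. We may also assume that $\psi$ is holomorphic near $\Mb$. Fix $r'$ with $r<r'<\max_{\Mb}|\psi|$. Take a small boundary disk $V$ centered at a point where the maximum is attained, and put $H=\Mb\cup\overline V$. Then $Z(\psi|_H,Q)\subset M$, and by the maximum principle
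\begin{equation}\label{V}
r'<|\psi|<s\ \text{ on }\overline V,\qquad |\psi(y)|>\max_{\Mb}|\psi|\ \text{ for some }y\in V\setminus\Mb .
\end{equation}
These conditions persist under small perturbations.

\emph{Step 2.} Choose $\rho>s$ with $Q\subset\B_\rho$. To each boundary curve attach an arc $\lambda_j\subset R\setminus\overline V$ with free end $b_j$, and let $\lambda$ be the union of these arcs. Extend $\psi$ over $\lambda$ as in the proof of Lemma \ref{hit}, in the complement of $Q$. We can arrange that $|z\circ\psi|<\rho$ except at the points $b_j$, that the values $c_j=z(\psi(b_j))$ are distinct and of modulus $\rho$, and that $z\circ\psi$ has nonzero derivative at each $b_j$.

By the theorems of Mergelyan and Runge we may assume that $\psi$ is meromorphic on $\Sigma$, and that on a neighborhood $W$ of $H\cup\lambda$ the following holds: $\psi$ has no poles, $Z(\psi|_W,Q)$ is a compact subset of $M$, and $z\circ\psi-c_j$ has a simple zero at $b_j$ and no other zero. The image of $\psi$ is an algebraic curve $\Lambda\subset\C^2$.

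Choose smoothly bounded Runge domains $N_n\Subset W$ within distance $1/n$ of $H\cup\lambda$. We require that $N_n$ contain $H\cup\lambda$ except for the points $b_j$, that its $j$th boundary curve pass through $b_j$, and that $\psi$ map $\gamma_n:=bN_n\setminus\bigcup_j\{b_j\}$ into the regular part of $\Lambda$.

Let $K$ be the polynomial hull of $K_0=Q\cup\psi(H)$. Then $K\subset\B_\rho$, and $K\subset Q\cup\Lambda$ by Lemma \ref{hull}. We claim that
$$
K\cap\psi(bN_n)=\emptyset .
$$
Let $x\in K\setminus K_0$ be a regular point of $\Lambda$. Take a small closed bidisk $B$ about $x$, disjoint from $K_0$, in which $\Lambda$ is a graph meeting $bB$ in one circle. By Rossi's local maximum principle \cite{R}, $x$ lies in the hull of $K\cap bB$. Proper closed subsets of that circle are polynomially convex. So $K$ contains the whole circle, and hence $\Lambda\cap B$. Thus $K$ meets $\Lambda_{\rm reg}\setminus K_0$ in a set that is both open and closed there. Each component of $\gamma_n$ is mapped into $\Lambda_{\rm reg}\setminus K_0$, and near $b_j$ it is mapped outside $K$. This proves the claim.

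Fix $n$, and take a compact polynomially convex neighborhood $K'\subset\B_\rho$ of $K$ that is disjoint from $\psi(bN_n)$. Put
$$
G(z,w)=\Big(z,\ w+\sum_j\frac{\alpha_j}{z-c_j}\Big),\qquad \Gamma=G(\psi(\gamma_n)).
$$
For small $\alpha_j\ne0$, the map $G$ is close to the identity on $K'$ and $\Gamma\cap K'=\emptyset$. The function $1/(w\circ G\circ\psi)$ is a local coordinate at each $b_j$, and it maps $bN_n$ to a smooth arc through $0$. For generic arguments of the $\alpha_j$ these arcs have distinct tangent lines. So Lemma \ref{wold} gives an automorphism $\Phi$, as close to the identity on $K'$ as we like, with $\Phi(\Gamma)\cap\overline\B_{s+1}=\emptyset$.

Every polynomial vector field on $\C^2$ is a finite sum of complete ones \cite{AL}. Composing finitely many complete flows, we get a family of automorphisms $\Psi_t$, with $\Psi_0=\mathrm{id}$, whose $k$-jets on $\psi(A)$ depend submersively on $t$. By the implicit function theorem there is a small $t$ such that $\Theta=\Psi_t\circ\Phi\circ G$ agrees with the identity to order $k$ on $\psi(A)$.

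The map $\Theta$ is an injective immersion off the lines $z=c_j$, and it is arbitrarily close to the identity on $K'$. So $\Theta^{-1}(Q)$ lies in an arbitrarily small neighborhood of $Q$. Hence we can choose the holomorphic maps $\psi_n=\Theta\circ\psi:N_n\to\C^2$ so that
\begin{itemize}
\item[(a)] $\psi_n\to\psi$ uniformly on $H$, with the same $k$-jets on $A$,
\item[(b)] the sets $Z(\psi_n,Q)$ lie in one compact subset of $M$,
\item[(c)] $\{x\in N_n:|\psi_n(x)|\le s\}$ is compact.
\end{itemize}
For (c), note that $|\psi_n|>s$ on $\gamma_n$ and that $\psi_n$ tends to infinity at each $b_j$.

\emph{Step 3.} For large $n$, the map $\psi_n$ satisfies \eqref{V}, and $\max_{\Mb}|\psi_n|>r'$. Let $L_n$ be the component containing $\Mb$ of the compact set $\Mb\cup\{|\psi_n|\le r'\}$. Let $\widehat L_n$ be the union of $L_n$ with the relatively compact components of $R\setminus L_n$. Since $N_n$ is Runge, $\widehat L_n\subset N_n$. By the maximum principle,
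$$
|\psi_n|\le\max_{\Mb}|\psi_n|<|\psi_n(y)|<s\quad\text{on }\widehat L_n .
$$
The connected set $V\setminus\Mb$ misses $L_n$ and contains $y$. Therefore $\widehat L_n\cap V=\Mb\cap V$. Also $|\psi_n|\ge r'$ on the boundary of $\widehat L_n$, because a point of $L_n$ with $|\psi_n|<r'$ is interior to $L_n$.

Fix a smaller concentric disk $V'\Subset V$. Take a thin smoothly bounded Runge neighborhood of $\widehat L_n$, and push its boundary back to $bM$ in $V'$. We get a smoothly bounded Runge domain $D_n$, within distance $1/n$ of $\widehat L_n$, such that $M\subset D_n\Subset N_n$, $D_n\cap V'=M\cap V'$, and
$$
|\psi_n|<s\ \text{ on }\overline D_n,\qquad |\psi_n|>r\ \text{ on }bD_n .
$$
Each point of the set $(R\setminus(H\cup\lambda))\cup(V\setminus\Mb)$ lies outside $D_n$ for large $n$, and the closure of this set contains $bM$. So $\operatorname{dist}(x,bD_n)\to0$ for $x\in bM$, and Lemma \ref{conformal} applies with the disk $V'$. The maps $\psi_n\circ\sigma_n$ take $\Mb$ into $\B_s$ and $bM$ outside $\overline\B_r$. By (a) and (b) they $Q$-approximate $\psi$.
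\end{proof}

The next lemma is a variant of Bishop's construction of special analytic polyhedra \cite{B}, with an extra condition along a real curve.

\begin{lemma}\label{finite}
Let $K\subset S$ be compact and $\cO(S)$-convex, let $\gamma\subset S\setminus K$ be a nonempty finite union of closed $\mathcal C^1$ curves, and let $L\supset K\cup\gamma$ be compact. There are a holomorphic map $F:S\to\C^2$, an open set $\Omega\Subset S$ containing $L$, and numbers $1<r<s$, such that $F:\Omega\to\B_s$ is proper and
$$
F(K)\subset\B_1,\qquad F(\gamma)\cap\overline\B_1=\emptyset,\qquad F(L)\subset\B_r .
$$
\end{lemma}

\begin{proof}
We may assume that $L$ is $\cO(S)$-convex. Take a smoothly bounded domain $\Omega_0\Subset S$ containing $L$. There is a holomorphic map $h=(h_1,\dots,h_m)$ on $S$ such that $\|h\|=\max_i|h_i|$ satisfies
$$
\|h\|<1\text{ on }K,\qquad \|h\|>1\text{ on }\gamma,\qquad \max_L\|h\|<\min_{b\Omega_0}\|h\| .
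$$
Indeed, choose finitely many functions for the first two conditions. Then add functions of modulus less than one on $L$, one of which is large at each point of $b\Omega_0$.

For $\nu\in\mathbb N$ put $h^\nu=(h_1^\nu,\dots,h_m^\nu)$ and $e_\nu=h^\nu/\|h\|^\nu$. Near the set $T=\gamma\cup b\Omega_0$, the map $e_\nu$ is Lipschitz with constant $O(\nu)$. Let $c$ be a random complex $2\times m$ matrix, uniformly distributed in the unit ball. For fixed $x\in T$, the probability that $|c\,e_\nu(x)|<\delta$ is $O(\delta^4)$. The set $T$ has a $(\delta/\nu)$-net of $O(\nu^3\delta^{-3})$ points. So the probability that $|c\,e_\nu|<\delta$ somewhere on $T$ is $O(\nu^3\delta)$.

Take $\delta=\nu^{-4}$ and $\nu$ large. Then there is a matrix $c$ such that $F=c\,h^\nu$ satisfies $|F|\ge\nu^{-4}\|h\|^\nu$ on $T$, while $|F|\le\sqrt m\,\|h\|^\nu$ everywhere. For large $\nu$ we get $|F|<1$ on $K$, $|F|>1$ on $\gamma$, and
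$$
\max_L|F|<r<s<\min_{b\Omega_0}|F|
$$
for suitable $r$ and $s$. Put $\Omega=\Omega_0\cap F^{-1}(\B_s)$.
\end{proof}

We can now prove the statement on which the induction rests.

\begin{lemma}\label{step}
Let $K\subset S$ be compact and $\cO(S)$-convex, let $X\subset S$ be closed and pluripolar, and put $C=K\cup X$. Let $L\subset S$ be compact. Every $C$-clean map $f:\Mb\to S$ is $C$-approximable by maps $g$ with $g(bM)\cap L=\emptyset$.
\end{lemma}

\begin{proof}
Fix $A$ and $k$. We may assume that $f$ is holomorphic near $\Mb$ and that $L\supset K\cup f(\Mb)$. Apply Lemma \ref{finite} with $\gamma=f(bM)$, and fix $s'\in(r,s)$. Since $S$ is Stein, the proper map $F:\Omega\to\B_s$ is finite. Its critical values form an analytic set $Y$ of dimension at most one, and $F$ is an unbranched covering over $\B_s\setminus Y$.

The set $P=Y\cup F(X\cap\Omega)$ is closed in $\B_s$. Off $Y$ it is a countable union of biholomorphic images of pluripolar sets. By Josefson's theorem \cite{J}, $P\subset\{u=-\infty\}$ for a plurisubharmonic function $u\not\equiv-\infty$ on $\C^2$. Let $Q$ be the polynomial hull of $\overline\B_1\cup(P\cap\overline\B_{s'})$. By Lemma \ref{hull},
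$$
Q\subset\overline\B_1\cup\{u=-\infty\}.
$$

We first make $\psi=F\circ f$ a $Q$-clean map. The set $\{u\circ F=-\infty\}$ is pluripolar, so after a perturbation \eqref{spray} we have $\psi(bM)\cap Q=\emptyset$. Then $F$ is locally biholomorphic along $f(bM)$, so $\psi$ is an immersion along $bM$. Now use \eqref{spray} again. For $x\in bM$ and $y\in\Mb\setminus\{x\}$, the map $t\mapsto F(f_t(x))-F(f_t(y))$ is a submersion to $\C^2$. These pairs $(x,y)$ form a manifold of real dimension three. So for almost every small $t$ the difference never vanishes. Thus we may assume that $\psi:\Mb\to\B_r$ is $Q$-clean.

The Jacobian of $F$ along $f$ has no zero on $bM$, so it has finitely many zeros in $M$. Add them to $A$, and let $\mu$ bound their multiplicities. By Lemma \ref{ball} there are maps $\psi_n:\Mb\to\B_{s'}$ that $Q$-approximate $\psi$, agree with it to order $k+2\mu$ on $A$, and satisfy $|\psi_n|>r$ on $bM$. Choose a smoothly bounded domain $M_1\Subset M$ that contains $A$ and all the sets $Z(\psi_n,Q)$, and such that $\Mb\setminus M_1$ is a union of closed collars.

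We lift $\psi_n$ near $\overline M_1$. Away from the zeros of the Jacobian there is, for large $n$, a unique lift close to $f$. Near a zero we use Tougeron's form of the implicit function theorem. In local coordinates let $\Delta(x)$ and $B(x)$ be the determinant and the adjugate of the matrix $F'(f(x))$. Taylor's formula gives
$$
F\big(f(x)+\Delta(x)B(x)v\big)=\psi(x)+\Delta(x)^2\big(v+q(x,v)\big),
$$
where $q$ is holomorphic and $q=O(|v|^2)$. The function $(\psi_n-\psi)/\Delta^2$ is holomorphic on a fixed disk about the zero, tends to $0$ there, and has zero $k$-jet at the center. So the equation $v+q(x,v)=(\psi_n-\psi)/\Delta^2$ has a small holomorphic solution $v(x)$ with zero $k$-jet. By uniqueness these local lifts fit together. We obtain maps $g_n$ near $\overline M_1$, with values in $\Omega$, such that $F\circ g_n=\psi_n$, $g_n\to f$, and $g_n$ agrees with $f$ to order $k$ on $A$.

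The collars $\Mb\setminus M_1$ are mapped by $\psi_n$ into $\B_{s'}\setminus Q\subset\B_s\setminus Y$, and they deformation retract onto $bM_1$. By the homotopy lifting property, $g_n$ extends to a lift $g_n:\Mb\to\Omega$ of $\psi_n$. The preceding paragraph applies equally to any larger $M_1$. So, by uniqueness of lifts, $g_n\to f$ locally uniformly in $M$.

Since $F(C\cap\Omega)\cap\B_{s'}\subset Q$, we have $Z(g_n,C)\subset Z(\psi_n,Q)\subset M_1$. Finally, $g_n(bM)\cap L=\emptyset$ because $F(L)\subset\B_r$.
\end{proof}

\emph{Proof of Theorem \ref{main}}: For completeness we use the labyrinths of Alarc\'on, Globevnik and L\'opez \cite{AGL} (see also \cite[Remark 2.4]{A}), as in \cite{AF2}. Given $t,\ell>0$, there is a compact set $T\subset\B_{t+1}\setminus\overline\B_t$ in $\C^N$ with the following properties. It is a finite union of balls in real hyperplanes that miss the origin. The set $\overline\B_t\cup T$ is polynomially convex. Every path that crosses the shell without meeting $T$ has Euclidean length at least $\ell$. By starting in a smaller shell and dilating slightly, we can make $T$ disjoint from $E$.

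Let $A_0$ and $k$ be the finite set and the order in (iii). Put $f_0=f$, $K_0=\emptyset$ and $r_0=0$. We construct embeddings $f_j:\Mb\emb S\setminus X$, sets $K_j=S\cap\overline\B_{r_j}$ for $j\ge1$, and increasing finite sets $A_j\subset M$, such that
$$
f_j(bM)\cap K_j=\emptyset,\qquad E\cap K_j\subset f_j(A_j).
$$
Along the way we choose an exhaustion of $M$ by smoothly bounded domains $M_0\Subset M_1\Subset\cdots$, labyrinths $T_j$, and numbers $\epsilon_j>0$. We take $M_0$ as large, and $\epsilon_0$ as small, as the desired approximation requires.

Suppose that $f_j$, $K_j$ and $A_j$ are given. Choose $M_j$ containing $A_j\cup f_j^{-1}(K_j)$. Choose $t>r_j$ with $f_j(\Mb)\subset\B_t$, and put $r_{j+1}=t+1$. Let $T_j$ be the intersection with $S$ of a labyrinth in $\B_{t+1}\setminus\overline\B_t$ that is disjoint from $E$. We take $\ell$ so large that every path in $S\setminus T_j$ crossing this shell has length at least one in the given metric.

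By the Oka--Weil theorem, $K=K_j\cup T_j$ is $\cO(S)$-convex. The complement of such a set in a Stein surface is connected, and removing a closed pluripolar set leaves it connected. So with $C=K\cup X$, the set $S\setminus C$ is connected. The map $f_j$ is $C$-clean.

Apply Lemma \ref{hit} to each of the finitely many points of $E\cap(K_{j+1}\setminus K_j)$ in turn, each time adding a preimage of the point to the interpolation set. Call the resulting set $A_{j+1}$. Then apply Lemma \ref{step} with $L=K_{j+1}$. In view of \eqref{usc}, for any $\epsilon_j>0$ we obtain an embedding $f_{j+1}:\Mb\emb S\setminus X$ such that
\begin{itemize}
\item[(1)] $|f_{j+1}-f_j|<\epsilon_j$ on $\overline M_j$, and the two maps agree to order $k$ on $A_j$,
\item[(2)] $f_{j+1}(\Mb)\cap T_j=\emptyset$ and $f_{j+1}^{-1}(K_j)\subset M_j$,
\item[(3)] $f_{j+1}(bM)\cap K_{j+1}=\emptyset$ and $E\cap K_{j+1}\subset f_{j+1}(A_{j+1})$.
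\end{itemize}
For $j\ge1$ we choose $\epsilon_j<\epsilon_{j-1}/2$ so small that the following holds:
\begin{itemize}
\item[(4)] every holomorphic map within $2\epsilon_j$ of $f_j$ on $\overline M_j$ embeds $\overline M_{j-1}$, avoids $X\cup T_{j-1}$ on $\overline M_j$, and avoids $K_{j-1}$ on $\overline M_j\setminus M_{j-1}$.
\end{itemize}
This is possible by (2) for the previous index and the Cauchy estimates.

By (1), the maps $f_j$ converge to a holomorphic map $\phi:M\to S$ which is within $2\epsilon_j$ of $f_j$ on $\overline M_j$ and agrees with $f_j$ to order $k$ on $A_j$. This gives the approximation, (ii) and (iii). By (4), $\phi$ is an injective immersion avoiding $X$, and $\phi(M\setminus M_j)\cap K_j=\emptyset$ for all $j$. So $\phi$ is a proper embedding satisfying (i).

The map $\phi$ avoids $T_{j-1}$ on $\overline M_j$ by (4), and off $M_j$ because $T_{j-1}\subset K_j$. The image of a divergent path therefore crosses infinitely many of the shells outside their labyrinths, and it has infinite length. This proves (iv). \hfill$\square$

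\section{Concluding remarks}

There is no topological restriction on the curve. For $X=\emptyset$ the following is known in $\C^2$ \cite{ALo} and in its pseudoconvex Runge domains \cite{AG,AF}.

\begin{theorem}
Let $S$, $X$ and $E$ be as in Theorem \ref{main}. Every connected open orientable surface has a complex structure for which it admits a proper holomorphic embedding in $S$ satisfying {\rm (i), (ii)} and {\rm (iv)}.
\end{theorem}

\begin{proof}
Exhaust the surface by compact connected bordered surfaces, starting with a disk, such that each arises from the previous one by adding a collar and at most one $1$-handle. Run the induction above from a small disk in $S\setminus X$, but let $M$ grow as follows.

When $f_{j+1}$ has been found, attach to $\Mb$, in a larger Riemann surface, an arc representing the next handle, if there is one. Extend $f_{j+1}$ so that it embeds the interior of this arc in the connected set $S\setminus(K_{j+1}\cup X\cup f_{j+1}(\Mb))$. Apply Mergelyan's theorem, and replace $M$ by a thin regular neighborhood of the union of $\Mb$ and the arc. The new map is an embedding into $S\setminus X$ and still satisfies (1)--(3). Take for $M_{j+1}$ the new surface minus a thin collar. Then $\bigcup_jM_j$ is a Riemann surface diffeomorphic to the given one, and the limit argument is unchanged.
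\end{proof}

If finitely many double points are allowed, there is no restriction on the complex structure of a bordered surface either.

\begin{theorem}
For every bordered Riemann surface $M$ there is an integer $d\ge0$ with the following property. For all $S$, $X$ and $E$ as in Theorem \ref{main}, there is a proper holomorphic immersion $M\to S$ satisfying {\rm (i), (ii)} and {\rm (iv)} whose only self-intersections are $d$ transverse double points.
\end{theorem}

\begin{proof}
A generic map $\Mb\to\C^2$ is an immersion whose only self-intersections are finitely many transverse double points in the interior. Let $d$ be their number. Place this curve in a small ball in $S\setminus X$, and run the proof of Theorem \ref{main}, with $M_0$ containing the preimages of the double points. The lemmas require only clean maps. Transverse double points are stable, and by \eqref{usc} no new self-intersections appear. In (4) we require an immersion of $\overline M_{j-1}$ with exactly $d$ transverse double points in place of an embedding.
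\end{proof}

If $S$ is a Stein manifold of dimension greater than two and $X\subset\{u=-\infty\}$ is closed, with $u\not\equiv-\infty$ plurisubharmonic, then Sard's theorem gives a closed complex surface in $S$ on which $u\not\equiv-\infty$. So the surfaces of Corollary \ref{cor} also embed properly in $S$ avoiding $X$.

Corollary \ref{cor} and Example \ref{ex}(c) settle the avoidance problem for open Riemann surfaces of finite topological type and genus at most one. Such a surface embeds properly in $\C^2$ avoiding any given analytic curve if and only if it has no punctures. In that case it embeds properly in every Stein surface, avoiding any given closed pluripolar set.

In higher genus one would like to remove the hypothesis on $\Mb$ from Corollary \ref{cor}, and we have not been able to do so. If every bordered Riemann surface embeds in $\C^2$, then so does every $\Mb$, since it lies in a slightly larger surface. By Corollary \ref{cor}, the statement without the hypothesis is therefore equivalent to the Forster--Bell--Narasimhan conjecture for bordered Riemann surfaces, which to our knowledge is open (see \cite{AF}).

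\end{document}
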